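# When is non-anomalous diffusion Gaussian? A dichotomy for nearest-neighbour walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what the lowest moments of the displacement imply about its distribution, for nearest-neighbour random walks on the half-line in an arbitrary environment. We prove that:

i) if $\langle x^2(t)\rangle/t$ and $\langle x^4(t)\rangle/t^2$ have positive finite limits, then all rescaled even moments converge, and the walk is either asymptotically a radial Gaussian or a "ratchet" with explicit moments and no limit law;

ii) the sixth moment decides between the two. For a symmetric walk on $\mathbb Z$ with a diffusion constant and kurtosis tending to 3, the normalized sixth moment tends to 15 or to 31, and both values occur;

iii) on a spherically symmetric tree without leaves and with infinitely many branching generations, $\langle x^2(t)\rangle/t$ has no finite limit and $x(t)/\sqrt t$ has no limit law. This includes the Nice Trees and the Super Nice Trees.

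## 1. Introduction

Ordinary diffusion has two signatures: a mean square displacement (MSD) linear in time, and a Gaussian distribution. The first is easier to measure and is often taken as evidence for the second. Experiments [1] and models with fluctuating diffusivity [2,3] show that this inference is unsafe. The usual remedies are to measure the kurtosis as well, or to look for a collapse

$$P(x,t)\simeq t^{-1/2}f(x/t^{1/2}).\tag{1}$$

Forte, Cecconi and Vulpiani [4] examined these tests through examples. They described a continuous time random walk with linear MSD and multiscaling higher moments, and they studied two trees numerically. On the Nice Tree $NT_k$ of Burioni and Cassi [5] they found standard scaling of the moments, and a density well approximated by the radial Gaussian

$$F_t(x)=\frac{2x^{d-1}}{\Gamma(d/2)(2t)^{d/2}}\,e^{-x^2/2t}\tag{2}$$

with $d=1+\log_2k$ (see also [6]). On a Super Nice Tree ($SNT$) they found standard moments without a collapse. They attributed this to pre-asymptotic terms, rather than to a true failure of the moments to determine the distribution.

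These examples leave open which information on the moments does force a Gaussian, and what else can happen. Most rigorous results go in the opposite direction, from the environment to the limit law. Lamperti [7] obtained radial Gaussian limits for drifts of order $1/x$, Stone [8] gave convergence conditions in terms of scale and speed, and refinements appear in [9,10]. The converse theory of Kasahara [11] starts from the Green function, that is, from return probabilities. We know of no converse that starts from the moments of the displacement. For variables in a fixed Wiener chaos a Gaussian fourth moment implies a Gaussian limit [12], and one may ask whether the same holds for walks.

In this paper we answer these questions for nearest-neighbour walks, with no regularity assumption on the environment. The fourth moment leaves exactly one alternative to the Gaussian. The continuum form of this alternative, a pure-birth process on a geometric progression, is known, as is the indeterminacy of such moment sequences [13,14]. What is new is that it is the only alternative.

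Section 2 states the main theorem, and Secs. 3 and 4 prove it. Section 5 shows that the moment conditions are sharp. Section 6 treats trees, and Sec. 7 concludes.

## 2. The diffusive properties of nearest-neighbour walks

A walker on $\{0,1,2,\dots\}$ starts from $x(0)=0$. At each time step it moves from $x$ to $x+1$ with probability $p_x>0$, moves to $x-1$ with probability $q_x$, and otherwise stays. We take $q_0=0$ and $q_x>0$ for $x\ge1$. Nothing else is assumed.

Define masses, conductances and volumes by

$$m_0=1,\qquad c_x=m_xp_x=m_{x+1}q_{x+1},\qquad M_x=\sum_{y\le x}m_y .$$

The first-passage time $\tau_x$ from $0$ to $x$ has mean

$$h(x)=\sum_{y<x}M_y/c_y\ \ge x .$$

We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ stays between two positive constants for large arguments. Also $\Delta f(x)=f(x+1)-f(x)$. A positive sequence is *regularly varying* with index $d$ if $f(\lfloor\kappa x\rfloor)/f(x)\to\kappa^d$ for every $\kappa>0$. The letters $c,C$ without subscripts denote positive constants.

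**Theorem 1.** *Suppose that*

$$\frac{\langle x^2(t)\rangle}{t}\to a\in(0,\infty),\qquad \frac{\langle x^4(t)\rangle}{(at)^2}\to1+\delta<\infty,\tag{3}$$

*so that $\delta\ge0$. Then $\mu_n=\lim_{t\to\infty}\langle x^{2n}(t)\rangle/(at)^n$ exists for every integer $n\ge1$, and exactly one of the following holds.*

**(G)** *One has $h(x)\sim x^2/a$ and*

$$\mu_n=\prod_{i=0}^{n-1}(1+i\delta).\tag{4}$$

*If $\delta>0$, then $M_x$ is regularly varying with index $d=2/\delta$, and $x(t)/\sqrt t$ converges in law to the density proportional to $z^{d-1}e^{-dz^2/2a}$ on $z>0$. If $\delta=0$, then $x(t)/\sqrt t\to\sqrt a$ in probability.*

**(R)** *One has $\delta>0$ and, with $\rho=1+2\delta$,*

$$\mu_n=\frac1{n!}\prod_{i=1}^{n}\frac{\rho^i-1}{\rho-1}.\tag{5}$$

*The variable $x(t)/\sqrt t$ has no limit law. Each subsequential limit of $x^2(t)/(at)$ is carried by a set $\{0\}\cup u_0\rho^{\mathbb Z}$.*

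*In case (R), and also when $\delta=0$, $\ln M_x/\ln x\to\infty$. Conversely, if $h(x)\sim x^2/a$ and $M_x$ is regularly varying with index $d>0$, then (3) and (G) hold with $\delta=2/d$.*

The converse statement is essentially classical [7,8], and we include it for completeness.

The value of $\mu_3$ is $(1+\delta)(1+2\delta)$ in (4) and $(1+\delta)(1+2\delta+\tfrac43\delta^2)$ in (5). This gives three criteria.

**Corollary 2.** *Under (3), each of the following implies (G):*

- *$\mu_3=(1+\delta)(1+2\delta)$;*
- *$x(t)/\sqrt t$ converges in law;*
- *$M_x$ grows at most polynomially.*

If a nearest-neighbour walk on $\mathbb Z$ has a reflection-symmetric environment, then $|x(t)|$ belongs to our class. Kurtosis 3 means $\delta=2$, so $d=1$ and $\rho=5$. For such a walk with a diffusion constant, therefore,

$$\frac{\langle x^6(t)\rangle}{\langle x^2(t)\rangle^3}\ \longrightarrow\ 15\ \text{ or }\ 31 .$$

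In the first case $x(t)/\sqrt t$ is asymptotically Gaussian. In the second it has no limit law.

## 3. Moments and first-passage times

### 3.1 Exact relations

Introduce the generator, the mass average and an inverse of the generator:

$$Lg(x)=\frac{c_x\Delta g(x)-c_{x-1}\Delta g(x-1)}{m_x},\qquad [g]_x=\frac1{M_x}\sum_{y\le x}m_yg(y),\qquad Gg(x)=\sum_{y<x}[g]_y\,\Delta h(y),$$

with $c_{-1}=0$. Then $LGg=g$ and $Gg(0)=0$. Put $h_n=G^n1$, so that $h_0=1$ and $h_1=h$. The transition operator is $1+L$, so

$$\mathbb E_x\,h_n(x(t))=\sum_{i=0}^n\binom ti h_{n-i}(x),\qquad\text{and in particular}\quad \langle h_n(x(t))\rangle=\binom tn .\tag{6}$$

Let $X(u)=\max\{x:h(x)\le u\}$ and

$$\mathcal Gg(u)=\int_0^u[g]_{X(v)}\,dv .$$

This function equals $Gg(x)$ at $u=h(x)$ and is linear between such points. Induction on $n$ gives

$$\mathcal Gh_{n-1}(u)\le u^n/n!,\qquad h_n(x)\le h(x)^n/n!.\tag{7}$$

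Since $c_y\le m_{y+1}$, the Cauchy–Schwarz inequality gives, for $y<y'$,

$$\big(h(y')-h(y)\big)\big(M_{y'}-M_y\big)\ \ge\ (y'-y)^2M_y .\tag{8}$$

This inequality expresses the fact that the walker makes at most one step per unit time.

For polynomially bounded $g$ and $\operatorname{Re}\lambda>0$, define

$$R_\lambda g(x)=\sum_{t\ge0}(1+\lambda)^{-t-1}\mathbb E_x\,g(x(t)),\qquad \varphi_\lambda=\sum_{n\ge0}\lambda^nh_n,\qquad W_\lambda g=\sum_{n\ge0}\lambda^nG^{n+1}g .$$

The last two sums are finite at each site. We have $(L-\lambda)R_\lambda g=-g$, $(L-\lambda)\varphi_\lambda=0$ and $(L-\lambda)W_\lambda g=g$. A solution of such a recurrence is determined by its value at $0$, so

$$R_\lambda g(x)=\varphi_\lambda(x)\,R_\lambda g(0)-W_\lambda g(x).\tag{9}$$

For $g\ge0$ and $\lambda>0$ it follows that $Gg\le\varphi_\lambda R_\lambda g(0)$. Interpolating linearly and using (7),

$$\mathcal Gg(u)\le e^{\lambda u}R_\lambda g(0).\tag{10}$$

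### 3.2 Absence of multiscaling

**Lemma 3.** *The following are equivalent:*

1. *$\langle x^2(t)\rangle\asymp t$ and $\langle x^4(t)\rangle=O(t^2)$;*
2. *$h(x)\asymp x^2$;*
3. *$\langle x^\gamma(t)\rangle\asymp t^{\gamma/2}$ for every $\gamma>0$.*

*When they hold, $[h]_x\asymp h(x)$ and $h_n\asymp h^n$ for every $n$.*

*Proof.* Let $x\ge2$, and let $w$ be the fraction of $M_x$ carried by the sites beyond $\lfloor x/2\rfloor$. By the definition of $[\,\cdot\,]_x$ and by (8),

$$[x^2]_x\ge wx^2/4,\qquad h(x)\ge\frac{1-w}{w}\,\frac{x^2}4 .\tag{11}$$

Assume 1. The Paley–Zygmund inequality gives $\mathbb P(x^2(t)\ge ct)\ge\eta$ for some $\eta>0$ and all large $t$. So the walk reaches $x$ within time $Cx^2$ with probability at least $\eta$. The same is true from any starting site below $x$, because the walk from $0$ must pass through that site. Hence $h(x)\le Cx^2/\eta$.

Next apply (10) to $g=x^2$, with $u=2h(x)$ and $\lambda=1/u$. Since $R_\lambda g(0)\le C/\lambda^2$ and $[g]_x$ increases with $x$,

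$$h(x)\,[x^2]_x\le\mathcal Gg(2h(x))\le Ch(x)^2 .$$

By (11), $x^2/4\le[x^2]_x+h(x)\le Ch(x)$. This proves 2.

Assume 2. The second inequality in (11) bounds $w$ away from zero, and the first then gives $[h]_x\ge ch(x)$. By Jensen's inequality, $[h^n]_x\ge c^nh(x)^n$. Since $h(x+1)\le Ch(x)$ for $x\ge 1$, induction in $h_{n+1}=Gh_n$ together with (7) gives $h_n\asymp h^n\asymp x^{2n}$. Now (6) gives statement 3 for even integers. The other orders follow from the Hölder and Paley–Zygmund inequalities. Finally, 3 implies 1. ∎

For these walks, then, any multiscaling that accompanies a linear MSD is already visible in the fourth moment.

### 3.3 A Tauberian lemma

The next lemma converts information in time into information in space. Its use of the Phragmén–Lindelöf principle is inspired by uniqueness proofs in inverse spectral theory, such as [15].

**Lemma 4.** *Let $h\asymp x^2$ and $n\ge1$. If $|g|\le C(1+h_n)$ and $\langle g(x(t))\rangle=o(t^n)$, then $\mathcal Gg(u)=o(u^{n+1})$.*

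*Proof.* Since $h(x+1)\le Ch(x)$ for $x\ge1$, it suffices to show that $Gg(x)=o(h(x)^{n+1})$. Consider the polynomials

$$V_x(\zeta)=h(x)^{-n-1}\,W_{\zeta/h(x)}\,g(x).$$

We must prove that $V_x(0)\to0$.

*Growth bounds.* Write $W_\lambda g(x)=\sum_{y<x}K_\lambda(x,y)g(y)$. Here $K_\lambda(\cdot,y)$ vanishes up to $y$, equals $1/p_y$ at $y+1$, and solves $(L-\lambda)K=0$ beyond $y$.

By the three-term recurrence, $\varphi_\lambda(x)$ is proportional to the characteristic polynomial of the matrix $L$ restricted to $[0,x)$. Likewise $K_\lambda(x,y)$ is proportional to that of $L$ restricted to $(y,x)$. These restrictions are negative definite with respect to the weights $m$. Therefore

$$\varphi_\lambda(x)=\prod_i(1+\lambda\theta_i),\qquad K_\lambda(x,y)=K_0(x,y)\prod_i(1+\lambda\theta_i'),$$

with positive $\theta_i$ and $\theta_i'$, listed in decreasing order. The coefficient of $\lambda$ gives $\sum_i\theta_i=h(x)$, and Cauchy interlacing gives $\theta_i'\le\theta_i$. Moreover $K_0\ge0$ and

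$$\sum_yK_0(x,y)|g(y)|=G|g|(x)\le Ch(x)^{n+1}.$$

Put $\vartheta_i=\theta_i/h(x)$, padded with zeros, so that $\vartheta_i\le1/i$. For $r>0$ we obtain

$$|V_x(\zeta)|\le Ce^{|\zeta|},\qquad |V_x(-r)|\le C\prod_{i\le r}\max(1,r\vartheta_i).$$

Every sequence $x\to\infty$ has a subsequence along which $V_x$ converges locally uniformly to an entire function $V$, and each $\vartheta_i$ converges to some $\vartheta_i^*$. Since $\sum_i\vartheta_i^*\le1$, dominated convergence gives $\sum_i\ln(1+r\vartheta^*_i)=o(r)$. Thus

$$|V(\zeta)|\le Ce^{|\zeta|},\qquad |V(-r)|\le Ce^{o(r)}.$$

*The right half-plane.* Fix $\zeta$ with $\operatorname{Re}\zeta\ge1$ and use (9) with $\lambda=\zeta/h(x)$. By hypothesis $R_\lambda g(0)=o(h(x)^{n+1})$, and $|\varphi_\lambda(x)|\le e^{|\zeta|}$. By (6), $R_\lambda h_n=\sum_{i=0}^n\lambda^{-i-1}h_{n-i}$, so

$$|R_\lambda g(x)|\le R_{\operatorname{Re}\lambda}|g|(x)\le Ch(x)^{n+1}/\operatorname{Re}\zeta .$$

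Hence $|V(\zeta)|\le C/\operatorname{Re}\zeta$ for $\operatorname{Re}\zeta\ge1$.

*The left half-plane.* For $\varepsilon>0$, the function $e^{\varepsilon\zeta}V(1+\zeta)$ has exponential type. It is bounded on the imaginary axis and on the negative real axis. By Phragmén–Lindelöf it is bounded in both left quadrants. It is then bounded throughout the left half-plane by its supremum on the imaginary axis, which does not depend on $\varepsilon$.

Letting $\varepsilon\to0$ shows that $V$ is bounded, hence constant. It decays on the positive axis, so $V=0$. ∎

## 4. Diffusion at large scales

### 4.1 Rescaled environments

Assume $h\asymp x^2$, and take time scales $T_j\to\infty$. Represent the site $x$ by the point

$$(s,\xi)=\Big(\frac{h(x)}{T_j},\ \frac{x^2}{aT_j}\Big).$$

For $u>0$, let $\pi^j_u$ be the probability measure that gives the sites $x\le X(uT_j)$ weights proportional to $m_x$. It is supported in $[0,u]\times[0,Cu]$, and its moments are nondecreasing in $u$.

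By Helly's theorem and a diagonal argument, every sequence $T_j$ has a subsequence along which $\pi_u^j$ converges weakly to some $\pi_u$ for every $u>0$. We call such a family a *limit*. Restricting $\pi^j_v$ to $\{s\le u\}$ gives a multiple of $\pi^j_u$. Hence

$$\pi_v\big|_{\{s\le u\}}=\pi_v\{s\le u\}\;\pi_u\qquad\text{if }u<v\text{ and }\pi_v\{s=u\}=0.\tag{12}$$

The functions $T_j^{-n}\mathcal Gh_{n-1}(uT_j)$ are uniformly Lipschitz on bounded sets. By induction they converge locally uniformly to $H_n(u)$, where

$$H_0=1,\qquad H_{n+1}(u)=\int_0^udv\int H_n(s)\,d\pi_v .\tag{13}$$

In particular $H_1(u)=u$, and $H_2(u)=\int_0^uA(v)\,dv$ with $A(v)=\int s\,d\pi_v$. The function $A$ is nondecreasing, and Lemma 3 gives $cv\le A(v)\le v$.

Now suppose $\langle x^2(t)\rangle/t\to a$. By (6), Lemma 4 applies to $g=x^2/a-h$ with $n=1$. Rescaling its conclusion gives $\int_0^udv\int(\xi-s)\,d\pi_v=0$ for all $u$. So for almost every $v$,

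$$\int(\xi-s)\,d\pi_v=0.\tag{14}$$

If both limits in (3) hold, put $\rho=1+2\delta$ and $\beta=1+\rho$. Lemma 4 then also applies to $g=x^4/a^2-\beta h_2$ with $n=2$. For almost every $v$,

$$\int\big(\xi^2-\beta H_2(s)\big)\,d\pi_v=0.\tag{15}$$

Call $v$ *good* if (14) holds and, when (3) is assumed, (15) holds too.

**Lemma 5.** *For good $v$, the measure $\pi_v$ is carried by the diagonal $\xi=s$. Its support is an interval $I_v=[\ell(v),r(v)]$, possibly a single point, and*

$$r(v)=\lim_j\frac{X(vT_j)^2}{aT_j}\in[cv,v].$$

*Under (3), $\beta H_2(s)=s^2$ on $I_v$.*

*Proof.* By (12) and (14), $\int_{s\le u}(\xi-s)\,d\pi_v=0$ for almost every $u<v$ and for $u=v$. Hence the conditional mean of $\xi$ given $s$ is $s$. In the same way, under (3), the conditional mean of $\xi^2$ is $\beta H_2(s)$.

Let $\ell$ be the least value of $\xi$ on the support. Let $r_*$ and $r^*$ be the lower and upper limits of $X(vT_j)^2/(aT_j)$. Take $\ell<\xi_1<\xi_2<r^*$, and set

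$$y_j=\lfloor\sqrt{a\xi_1T_j}\rfloor,\qquad y'_j=\lfloor\sqrt{a\xi_2T_j}\rfloor .$$

Choose a subsequence on which $y_j'\le X(vT_j)$ and $(h(y'_j)-h(y_j))/T_j$ converges to some $e\le v$. Dividing (8) by $T_jM_{X(vT_j)}$ and passing to the limit gives

$$e\;\pi_v\{\xi_1\le\xi\le\xi_2\}\ \ge\ a\big(\sqrt{\xi_2}-\sqrt{\xi_1}\big)^2\,\pi_v\{\xi<\xi_1\}\ >\ 0 .$$

Both factors on the left are therefore positive.

Positivity of the second factor shows that the values of $\xi$ on the support fill $[\ell,r^*]$. They also lie in $[\ell,r_*]$, so $r_*=r^*$.

Positivity of the first factor excludes two support points $(s,\xi')$ and $(s,\xi'')$ with $\xi'<\xi''$. Indeed, both would be limits of rescaled sites. Choosing $\xi'<\xi_1<\xi_2<\xi''$, monotonicity of $h$ would give $e=0$.

Thus $\xi$ is a function of $s$ on the support. The conditional means now give $\xi=s$ and, under (3), $s^2=\beta H_2(s)$. Finally $cv\le A(v)\le r(v)\le v$. ∎

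We record one consequence:

$$\text{if } r(v)=v\text{ for all good }v\text{ in every limit, then } h(x)\sim x^2/a.\tag{16}$$

To see this, take $T_j=h(x_j)$ for any $x_j\to\infty$. Then $X(uT_j)\le x_j\le X(vT_j)$ for $u<1<v$, and good $u,v$ can be taken arbitrarily close to $1$.

### 4.2 Gaps

Assume (3) from now on, so that $h\asymp x^2$ by Lemma 3. For a given limit, let $\Sigma$ be the set of positive points in the closure of $\bigcup_{v\text{ good}}I_v$. Then $\beta H_2(s)=s^2$ on $\Sigma$.

Since $r(v)\ge cv$, the set $(0,\infty)\setminus\Sigma$ is a union of bounded open intervals $(u_-,u_+)$ with both endpoints in $\Sigma$. We call these *gaps*.

**Lemma 6.** *If $(u_-,u_+)$ is a gap, then $u_+\le\rho u_-$ and*

$$\beta H_2(u)-u^2=(u-u_-)(u_+-u)\qquad\text{on the gap}.\tag{17}$$

*Moreover $(u_+,\rho u_+)$ is also a gap, and $\pi_v$ is the unit mass at $u_+$ for every good $v$ in it.*

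*Proof.* By (12), $\pi_v$ is the same measure for all good $v$ in $(u_-,u_+)$. So $H_2$ is linear there, and its values at the endpoints give (17). Its slope is $A=(u_-+u_+)/\beta$. The measure is carried by $[0,u_-]$, so $A\le u_-$, which means $u_+\le\rho u_-$. In particular $\rho>1$.

Let $v>u_+$ be good. Since $u_+\in\Sigma$, some $s\in[u_+,v)$ belongs to some $I_{v'}$. The point $(s,s)$ is a limit of rescaled sites, and these eventually lie below $X(vT_j)$. Hence $r(v)\ge u_+$.

The interval $I_v$ cannot cross the gap, so $I_v\subset[u_+,v]$ and $A(v)\ge u_+$. Integrating from $u_+$,

$$\beta H_2(u)-u^2\ \ge\ (u-u_+)(\rho u_+-u)\ >\ 0\qquad(u_+<u<\rho u_+).$$

A gap therefore starts at $u_+$ and reaches at least $\rho u_+$. By the first part it ends there. For good $v$ in this gap, $I_v\subset[u_+,v]\cap\Sigma=\{u_+\}$. ∎

**Lemma 7.** *Either $\Sigma=(0,\infty)$ in every limit, or $\rho>1$ and every limit has $\Sigma=u_0\rho^{\mathbb Z}$ for some $u_0>0$.*

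*Proof.* Suppose that some limit has a gap, so that $\rho>1$. Define

$$D(T)=\beta\,\mathcal Gh(T)/T^2-1 .$$

In any limit, $D(uT_j)\to\beta H_2(u)/u^2-1$ locally uniformly in $u>0$. This function vanishes exactly on $\Sigma$. By (17), its maximum on a gap with $u_+=\rho u_-$ is $2\eta$, where $\eta=(\rho-1)^2/(8\rho)$. By Lemma 6, the set $E=\{T:D(T)\ge\eta\}$ is therefore unbounded.

We claim that $E$ meets $[2T,2\rho^2T]$ for every large $T\in E$. If not, take a limit along counterexamples $T_j\to\infty$. In this limit the point $1$ lies in a gap, whose right endpoint is at most $\rho$. By Lemma 6 it is followed by consecutive gaps of ratio $\rho$, and one of these lies in $[2,2\rho^2]$. So $D(uT_j)\to2\eta$ for some $u\in[2,2\rho^2]$, a contradiction.

Iterating the claim, $E$ meets $[T,2\rho^2T]$ for all large $T$. Thus every limit has a gap meeting each interval $[u,2\rho^2u]$, and so has gaps arbitrarily close to $0$. Each is followed by an infinite chain of gaps of ratio $\rho$. This forces $\Sigma=u_0\rho^{\mathbb Z}$. ∎

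### 4.3 Proof of Theorem 1

*No gaps.* Here $H_2(u)=u^2/\beta$, so $A(v)=v/(1+\delta)$. If $\delta=0$, then $\pi_v$ is the unit mass at $v$.

If $\delta>0$, fix a good $v$, and put $N(u)=\pi_v\{s\le u\}$ and $J(u)=\int_0^uN$. Integration by parts and (12) give

$$uN(u)-J(u)=\frac{uN(u)}{1+\delta}$$

for almost every $u<v$ and for $u=v$. Thus $uJ'=(1+1/\delta)J$ almost everywhere, and $J(v)=v\delta/(1+\delta)$. It follows that

$$N(u)=(u/v)^{1/\delta}.\tag{18}$$

In both cases $r(v)=v$ and $\int s^n\,d\pi_v=v^n/(1+n\delta)$. So (16) gives $h\sim x^2/a$, and (13) gives

$$H_n(s)=\frac{s^n}{n!\,\mu_n}\qquad(s\in\Sigma),\tag{19}$$

with $\mu_n$ as in (4).

For $\delta>0$, (18) says that $M_{X(uT_j)}/M_{X(vT_j)}\to(u/v)^{1/\delta}$ in every limit. Hence $M_{X(u)}$ is regularly varying with index $1/\delta$, and $M_x$ is regularly varying with index $2/\delta$.

*Geometric gaps.* By Lemma 6 and (13), for $s\in\Sigma$,

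$$H_{n+1}(s)=\sum_{i\ge1}(\rho-1)\,s\rho^{-i}\,H_n(s\rho^{-i}).$$

By induction, (19) holds with $\mu_n$ as in (5).

*The distribution at a fixed time.* Take integer times $t_j\to\infty$ and put $T_j=t_j$. By Lemma 3, the random points

$$\Big(\frac{h(x(t_j))}{t_j},\ \frac{x^2(t_j)}{at_j}\Big)$$

have bounded moments of all orders. Along a subsequence that defines a limit, they converge in law and in moments to a random point $(S,\Xi)$. By (3) and (6), $\mathbb ES=\mathbb E\Xi=1$.

For good $v$, Lemma 5 shows that $\Xi\le r(v)\le v$ almost surely on $\{S<v\}$. Using a countable dense set of good $v$ gives $\Xi\le S$. The means are equal, so $\Xi=S$ almost surely.

If $S$ lay in a gap $(u_-,u_+)$, a good $v\in(S,u_+)$ would give $\Xi\le r(v)\le u_-<S$. Therefore $\Xi=S\in\Sigma\cup\{0\}$ almost surely.

By (6), (7) and uniform integrability, $\mathbb EH_n(S)=1/n!$. Then (19) gives $\mathbb E\,\Xi^n=\mu_n$. The value does not depend on the subsequence, so all the rescaled even moments converge.

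The moments (4) determine the gamma law with mean $1$ and variance $\delta$, or the unit mass at $1$ when $\delta=0$. This proves (G).

In the geometric case, replace $t_j$ by $\lfloor\sqrt\rho\,t_j\rfloor$. Since $\Sigma$ is the set of positive zeros of $\beta H_2(u)-u^2$, it is replaced by the disjoint set $\Sigma/\sqrt\rho$. A limit law for $x^2(t)/(at)$ would then be concentrated at $0$, contradicting $\mathbb E\Xi=1$. This proves (R).

*Volume growth.* Let $\kappa=\max(2,\rho^2)$. In case (R), and when $\delta=0$, every limit has a good $v<\kappa$ for which $\pi_v$ is a unit mass at a point larger than $1$. Hence $M_{X(\kappa T)}/M_{X(T)}\to\infty$. Since $h\asymp x^2$, this gives $\ln M_x/\ln x\to\infty$.

*The converse.* Suppose $h\sim x^2/a$ and $M_x$ is regularly varying with index $d=2/\delta$. Then every limit lies on the diagonal and satisfies (18). So (19) holds for all $s$, which means $x^{2n}\sim a^nn!\,\mu_nh_n(x)$. Equation (6) gives the moments (4). ∎

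## 5. Diffusion with traps and variable mobility

Two examples show that the moment conditions above cannot be reduced.

### 5.1 The fourth moment is not enough

Fix any $a>0$ and $\rho>1$. Place traps at $x_l=\lfloor\rho^{l/2}\rfloor$ for $l\ge l_0$, and set

$$q_x=4^{-x}\ \ (x\ge1),\qquad p_{x_l}=\frac a{x_{l+1}^2-x_l^2},\qquad p_x=1-q_x\ \text{ off the traps}.$$

For large $l_0$ these are admissible probabilities. The walker waits at a trap and then runs almost ballistically to the next one.

Since $m_x/m_{x-1}=4^xp_{x-1}\to\infty$, we have $M_x\sim m_x$, and the walk is transient. Because $h_n$ is nondecreasing, $\Delta h_{n+1}(x)\sim h_n(x)/p_x$. We claim that, with $\mu_n$ as in (5),

$$h_n(x)\sim\frac{(x_{l+1}^2/a)^n}{n!\,\mu_n}\qquad\text{uniformly for }x_l<x\le x_{l+1}.\tag{20}$$

Assume this for $n$. The increment of $h_{n+1}$ at the trap $x_l$ is asymptotic to $(\rho-1)(x_l^2/a)^{n+1}/(n!\,\mu_n)$. The sites that are not traps contribute $O(x^{2n+1})$ in total. Summing the geometric series gives (20) for $n+1$. In particular $h\asymp x^2$, so Lemma 3 applies.

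Between two traps the master equation gives

$$P(x,t)\le p_{x-1}P(x-1,t-1)+q_{x+1}.$$

Iterating back to $x_l$ yields $P(x,t)\le p_{x_l}+\sum_{y>x_l}q_y=O(x_l^{-2})$. So the walker lies in $(x_l,x_{l+1})$ with probability $O(1/x_l)$, uniformly in $t$.

These bounds are summable and the walk is transient. Hence $x(t)$ is at a trap with probability tending to $1$. By (20), (6) and uniform integrability, $\langle x^{2n}(t)\rangle\sim\mu_n(at)^n$. Thus (R) occurs for every $a>0$ and $\delta>0$.

Take $\rho=5$ and extend the walk symmetrically to $\mathbb Z$. Every integer moment $\langle x^n(t)\rangle/t^{n/2}$ then converges, and the kurtosis tends to 3. Yet $x(t)/\sqrt t$ has no limit law. Its distinct subsequential limits have the same moments, so here the moment problem really is indeterminate.

### 5.2 The MSD is not enough, even with polynomial growth

Let $\sigma_x$ equal $1$ and $1/2$ on alternate dyadic blocks $[2^l,2^{l+1})$. Set $p_0=1$ and, for $x\ge1$,

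$$p_x+q_x=\sigma_x,\qquad p_x-q_x=\frac{1-\sigma_x}{2x}.$$

Then $Lx^2=1$. Hence $h(x)=x^2$, and $\langle x^2(t)\rangle=t$ exactly.

From $M_x/c_x=2x+1$ we get $m_x/M_x\sim1/(\sigma_xx)$. So $M_{2^{l+1}}/M_{2^l}$ approaches $2$ and $4$ alternately. The volume grows polynomially but is not regularly varying.

By Theorem 1, $\langle x^4(t)\rangle/t^2$ does not converge. All rescaled moments are bounded by Lemma 3, so $x(t)/\sqrt t$ has no limit law either.

## 6. Diffusion on branched and super-branched graphs

Consider a rooted tree in which every vertex at distance $x$ from the root has $k_x\ge1$ children. For the unbiased walk started at the root, the distance is a walk of our class. It has $p_0=1$ and, for $x\ge1$,

$$p_x=\frac{k_x}{k_x+1},\qquad q_x=\frac1{k_x+1},\qquad \frac{c_x}{c_{x-1}}=k_x .$$

Such a walk never pauses and is never biased inward. Under these two conditions the MSD alone settles the question.

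**Theorem 8.** *Let $p_x+q_x=1$ and $p_x\ge1/2$ for all $x$. The following are equivalent:*

- *(a) $\langle x^2(t)\rangle/t$ has a finite limit $a$;*
- *(b) $x(t)/\sqrt t$ converges in law;*
- *(c) $c_x$ is regularly varying.*

*In that case the index of $c_x$ is $a-1$, and the limit law has the density $F_1$ of (2) with $d=a$.*

*Proof.* The sequence $c_x$ is nondecreasing. With $C_x=\sum_{y\le x}c_y$, we have $M_x=2C_x-c_x$. Hence

$$\Delta h(x)=\frac{2C_x}{c_x}-1\le2x+1,\qquad \Delta h(x)\le\Delta h(x-1)+2.\tag{21}$$

In particular $h(x)\le x^2$, so $\langle x^2(t)\rangle\ge t$ by (6).

Either (a) or (b) makes $x(t)/\sqrt t$ tight. For $t=\lceil4h(x)\rceil$, Markov's inequality gives $\mathbb P(\tau_x\le t)\ge3/4$. After time $\tau_x$ the walk dominates a simple symmetric walk started at $x$, so $\mathbb P(x(t)\ge x)\ge3/8$. Tightness then forces $x^2\le Ch(x)$. Thus $h\asymp x^2$. By Lemma 3 all rescaled moments are bounded, so (b) implies (a).

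Assume (a), and consider any limit in the sense of Sec. 4.1. Suppose $r(v)<v$ for a good $v$, and choose a good $u\in(r(v),v)$. By (12), $\pi_u=\pi_v$, so Lemma 5 gives $X(vT_j)-X(uT_j)=o(\sqrt{T_j})$. But then (21) gives

$$(v-u)T_j\le h\big(X(vT_j)+1\big)-h\big(X(uT_j)\big)=o(T_j),$$

which is impossible. Hence $r(v)=v$, and (16) gives $h\sim x^2/a$.

For $b=\lfloor\varepsilon x\rfloor$, the second inequality in (21) gives

$$\frac{h(x+b)-h(x)}b-2b\ \le\ \Delta h(x)\ \le\ \frac{h(x)-h(x-b)}b+2b .$$

Letting $x\to\infty$ and then $\varepsilon\to0$ yields $\Delta h(x)\sim2x/a$. Equivalently, $xc_x/C_x\to a$. By Karamata's theorem [16, Theorems 1.5.11 and 1.6.1], this limit relation holds if and only if $c_x$ is regularly varying with index $a-1$. So (a) implies (c).

Conversely, assume (c) and call the index $a-1\ge0$. Karamata's theorem and (21) give $h\sim x^2/a$, and $M_x$ is regularly varying with index $a$. The converse part of Theorem 1, with $d=a$, gives (a), (b) and the limit density. ∎

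Regular variation requires $c_x/c_{x-1}\to1$. On a tree this ratio is the integer $k_x$, which gives the following.

**Corollary 9.** *If $k_x\ge2$ for infinitely many $x$, then $\langle x^2(t)\rangle/t$ has no finite limit and $x(t)/\sqrt t$ has no limit law.*

The trees of [4] branch only at the sites $x=2^l-1$, $l\ge1$. The branching number there is $k$ for $NT_k$ and $k^l$ for the $SNT$, with $k\ge2$. In both cases $c_x$ is constant on $2^l-1\le x<2^{l+1}-1$. By (21), $h$ increases by at least $4^l$ across this block, so $h\asymp x^2$.

Lemma 3 and Corollary 9 now give, for both families,

$$\langle x^\gamma(t)\rangle\asymp t^{\gamma/2}\quad(\gamma>0),\qquad 1\le\liminf_{t\to\infty}\frac{\langle x^2(t)\rangle}t<\limsup_{t\to\infty}\frac{\langle x^2(t)\rangle}t<\infty .$$

This proves the standard exponents observed in [4], and it changes the interpretation of the rest of those data. On $NT_k$ the approximation (2) never becomes exact, and no constant amplitude describes the MSD asymptotically. On both trees the failure of the collapse (1) persists for all time.

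Persistent oscillations are familiar on self-similar structures [17]. Corollary 9 requires no self-similarity.

## 7. Conclusions

For nearest-neighbour walks with a diffusion constant, we have found how many moments are needed to certify a radial Gaussian limit.

| Class of walks | Sufficient information | Can the highest moment be dropped? |
|---|---|---|
| No pauses, no inward bias | convergence of the rescaled second moment | no (Corollary 9) |
| Polynomial volume growth | convergence of the rescaled second and fourth moments | no (Sec. 5.2) |
| Arbitrary environment | the same, with the radial Gaussian value of the sixth | no (Sec. 5.1) |

Once the rescaled second and fourth moments converge, all the even moments are fixed up to the choice between (4) and (5). The second choice is a strong form of the scenario proposed in [4]: every even moment has standard scaling with a constant amplitude, and still there is no scaling function.

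The proofs use unit steps, the Markov property and a start at the end of a half-line. They do not cover asymmetric environments on $\mathbb Z$, graphs without radial symmetry, or the velocity model of [4], and they give no rate of convergence.
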